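\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\w}{\omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
By a theorem of Beurling and Domar, a weighted algebra $L^1(G,\w)$ on an
abelian group is regular if and only if
$\sum n^{-2}\log\w(x^n)<\infty$ for all $x\in G$. We study this theorem
on groups of polynomial growth. We show that the same condition implies
$*$-regularity and, for compactly generated groups, the Wiener property.
It is no longer necessary, even on the discrete Heisenberg group. Our main
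result characterizes the $*$-regular weighted algebras on all finitely
generated groups of polynomial growth: on a nilpotent normal subgroup of
finite index, the series must converge after the weight of $x^n$ has been
minimized modulo the commutators with $x$.
\end{abstract}

\title[Domar's Theorem]{Domar's Theorem for Groups of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How fast may a weight grow before the weighted group algebra has too few
elements to separate closed sets of representations? On an abelian group
this is the problem of quasi-analyticity, and it was solved by Beurling and
Domar~\cite{domar}. The Fourier transforms of $L^1(G,\w)$ separate points
from closed sets if and only if
\begin{equation}\tag{D}\label{D}
\sum_{n=1}^\infty \frac{\log \w(x^n)}{n^2}<\infty
\qquad\text{for all } x\in G .
\end{equation}
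Under this condition Wiener's Tauberian theorem also holds in $L^1(G,\w)$.

Both conclusions make sense on every locally compact group. The algebra
$L^1(G,\w)$ is \emph{$*$-regular} if it meets every closed ideal $I$ of
$C^*(G)$ in a dense subspace of $I$. It has the \emph{Wiener property} if
every proper closed two-sided ideal is annihilated by an irreducible
unitary representation of $G$. A natural setting is that of groups of
polynomial growth. These are the groups in which the Haar measure of $U^n$
grows at most polynomially for each compact set $U$. For them the
unweighted algebra is $*$-regular~\cite{blsv}, as a consequence of
Dixmier's functional calculus~\cite{dixmier}.

The results for weighted algebras are usually stated in terms of
$s(n)=\sup_{U^n}\w$, where $U$ is a compact generating neighborhood.
Fendler, Gr\"ochenig, Leinert, Ludwig, and Molitor-Braun~\cite{fgllm}
treated the weights with $\log s(n)=O(n^\alpha)$, $\alpha<1$.
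Dziuba\'nski, Ludwig, and Molitor-Braun~\cite{dlm} obtained $*$-regularity
and the Wiener property under the ``non-abelian Beurling--Domar condition''
\begin{equation}\label{eq:bdna}
\sum_{n\geq 16}\frac{(\log\log n)\,\log s(n)}{n^2}<\infty ,
\end{equation}
which was later used for weighted $L^p$-algebras as well~\cite{km}. See
\cite{carter,flores} for recent work on related algebras. Condition
\eqref{eq:bdna} is stronger than \eqref{D} already on $\ZZ$. Whereas the
weights that give a \emph{symmetric} algebra are known
exactly~\cite{fgl,losert}, to our knowledge it has remained open whether
\eqref{D} is sufficient for $*$-regularity, and whether it is necessary.

We answer both questions. The first answer is positive.

\begin{thm}\label{thm:suff}
Let $G$ be a locally compact group of polynomial growth and $\w$ a weight
on $G$. Then $\w$ satisfies \eqref{D} if and only if $L^1(H,\w)$ is
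$*$-regular for every closed subgroup $H$ of $G$. If \eqref{D} holds and
$G$ is compactly generated, then $L^1(G,\w)$ has the Wiener property.
\end{thm}

The second answer is negative, and for finitely generated groups we find
the condition that replaces \eqref{D}. By Gromov's theorem~\cite{gromov} a
finitely generated group of polynomial growth has a nilpotent normal
subgroup $H$ of finite index. For $x\in H$ let $[x,H]$ be the subgroup
generated by the commutators of $x$ with the elements of $H$. It is the
smallest normal subgroup of $H$ modulo which $x$ is central.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group, $H$ a nilpotent normal subgroup of
finite index, and $\w$ a weight on $G$. Then $\ell^1(G,\w)$ is $*$-regular
if and only if
\begin{equation}\tag{C}\label{C}
\sum_{n=1}^\infty \frac{1}{n^2}\,\inf_{c\in[x,H]}\log\w(x^nc)<\infty
\qquad\text{for all } x\in H .
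\end{equation}
\end{thm}

For abelian groups \eqref{C} and \eqref{D} coincide. In general they are
far apart: on the Heisenberg group, \eqref{C} allows $n^{-1}\log\w(x^n)$ to
tend to zero as slowly as we please (Proposition~\ref{prop:example}). We do
not have a counterpart of Theorem~\ref{thm:main} for connected groups.

Theorem~\ref{thm:suff} rests on a geometric fact. Up to half of its length,
every long word is a product of boundedly many powers of fixed elements.
This turns \eqref{D} into a uniform condition, to which Dixmier's method
applies.

Under \eqref{C} a smooth functional calculus may fail even for
$\delta_x+\delta_{x^{-1}}$, so Theorem~\ref{thm:main} needs a different
argument. We follow a set of irreducible representations along a suitable
ultrafilter. In the limit their traces are supported on a subquotient that
is virtually central, and only on this subquotient is the functional
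calculus required. The passage from $H$ to $G$ involves induction from a
subgroup that need not be normal. Here we use a result from ring theory,
the integrality theorem of Par\'e and Schelter~\cite{ps}.

Section~2 contains the uniform version of \eqref{D}, and Section~3 the
proof of Theorem~\ref{thm:suff}. In Section~4 we compare ideals across
subgroups of finite index. Theorem~\ref{thm:main} is proved in Section~5,
and the example is constructed in Section~6.

\section{Domar's Condition as a Uniform Growth Condition}\label{sec:2}

\begin{defi}
A weight on a locally compact group $G$ is a locally bounded Borel function
$\w:G\to[1,\infty)$ with $\w(xy)\leq\w(x)\w(y)$ and $\w(x^{-1})=\w(x)$. The
norm of $L^1(G,\w)$ is $\|f\|_\w=\int|f|\,\w$.
\end{defi}

Groups of polynomial growth are unimodular and amenable, and their closed
subgroups have polynomial growth~\cite{guivarch}. In this section $G$ has
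polynomial growth and is generated by a compact symmetric neighborhood $U$
of $e$. We write $|g|$ for the word length and $s(n)=\sup_{U^n}\w$.

We need two facts from structure theory. First, $G$ has a closed cocompact
subgroup $H$ with a continuous proper homomorphism
\[
\varphi:H\to N\rtimes T
\]
whose image is cocompact. Here $N$ is a connected, simply connected
nilpotent Lie group and $T$ is a compact abelian group of automorphisms of
$N$. Indeed, by \cite[Theorem~1.2]{breuillard} such a homomorphism exists
into a simply connected solvable Lie group of polynomial growth. That group
embeds cocompactly in $N\rtimes T$, where $N$ is its nilshadow
\cite[Section~3]{breuillard}.

Second, identify $N$ with its Lie algebra $\fn$. Choose a $T$-invariant
decomposition $\fn=V_1\oplus\dots\oplus V_r$ such that
$V_j\oplus\dots\oplus V_r$ is the $j$-th term of the lower central series,
and give each $V_j$ a $T$-invariant Euclidean norm. Put
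$\|u\|=\max_j|u_j|^{1/j}$. By Guivarc'h~\cite{guivarch}, $\|u\|+1$ is
comparable to $1$ plus the word length of $u$ in $N$. Since $\varphi$ and
the inclusion $H\subseteq G$ are quasi-isometries, there is a constant
$C_0$ such that
\begin{equation}\label{eq:qi}
|g|\leq C_0(\|u\|+1),\qquad \|u\|\leq C_0(|g|+1)
\qquad\text{if } \varphi(g)=(u,t).
\end{equation}
Let $D_n$ act on $V_j$ as multiplication by $n^j$. The rescaled products
$D_n^{-1}(D_nu\cdot D_nv)$ converge, uniformly on compact sets, to the
product of a graded group $N_\infty$ whose Lie algebra is generated by
$V_1$~\cite{pansu}. The maps
\[
\varphi_n(g)=(D_n^{-1}u,t),\qquad\text{where }\varphi(g)=(u,t),
\]
are homomorphisms for the rescaled products.

\begin{lem}\label{lem:words}
There are $x_1,\dots,x_m\in G$ and constants $C,n_0$ such that for
$n\geq n_0$ every $g\in U^{2n}$ can be written as
\[
g=x_1^{k_1}\cdots x_m^{k_m}\,h,\qquad |k_i|\leq Cn,\quad h\in U^n .
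\]
\end{lem}

\begin{proof}
For $x\in H$ with $\varphi(x)=(u,t)$, let $d(x)\in V_1$ be the orthogonal
projection of $u_1$ onto the fixed space of $t$.

\emph{Step 1. For $x\in H$ and $a\in\RR$ there are integers $k_n=an+o(n)$
with $\varphi_n(x^{k_n})\to(a\,d(x),1)$.}

We first conjugate $(u,t)$ by an element of $N$ to a pair $(u',t)$ with
$t(u')=u'$. Suppose that $u=u'v$, where $t(u')=u'$ and $v$ lies in the
$j$-th term of the lower central series. Write $v_j=v'+(1-t)w$ with
$v',w\in V_j$ and $tv'=v'$. Then $w^{-1}u\,t(w)$ equals $u'v'$ modulo the
$(j+1)$-st term. After $r$ such steps we obtain
\[
\varphi(x^k)=w\,(ku',t^k)\,w^{-1},\qquad k\in\ZZ,
\]
with a fixed $w\in N$ and $u'_1=d(x)$. As $T$ is compact, the powers $t^k$
return to each neighborhood of $1$ with bounded gaps. Hence we can choose
$k_n=an+o(n)$ with $t^{k_n}\to1$. Now $D_n^{-1}w\to0$ and
$D_n^{-1}(k_nu')\to a\,u'_1$.

\emph{Step 2. The vectors $d(x)$ span $V_1$.}

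The group $H$ acts on $V_1\cong N/[N,N]$ by the isometries
$v\mapsto u_1+tv$, and every point is within a fixed distance of the orbit
of $0$. The span $W$ of the $d(x)$ is invariant under the linear parts,
because $d(gxg^{-1})=t\,d(x)$ if $g$ has linear part $t$. So $H$ acts on
$V_1/W$, and there every element has a fixed point. Since $T$ is abelian, a
commutator $c$ acts on $V_1$ as the translation by $d(c)$. Thus $H$ acts on
$V_1/W$ by commuting isometries. A nonempty invariant affine subspace of
least dimension is then fixed pointwise. So the orbits in $V_1/W$ are
bounded, which forces $W=V_1$.

\emph{Step 3.} By Step~2 every $p\in N_\infty$ is a finite product of
elements $a\,d(x)$. By Step~1 there are products $w_p(n)$ of powers of a
fixed finite list of elements of $H$, with exponents $O(n)$, such that
$\varphi_n(w_p(n))\to(p,1)$. Therefore $p$ has a neighborhood $O_p$ with
the following property. If $n$ is large and $\varphi_n(g')\in O_p\times T$,
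then the first component $u$ of $\varphi_n(w_p(n)^{-1}g')$ satisfies
$\|u\|\leq1/(2C_0)$. By \eqref{eq:qi} this gives
\[
|w_p(n)^{-1}g'|\leq n/2+C_0 .
\]
Cover the compact set $B=\{p:\|p\|\leq3C_0\}$ by finitely many $O_p$, and
let $x_1,\dots,x_m$ be the concatenation of their lists. Choose $c$ with
$G=HU^c$. Every $g\in U^{2n}$ lies in $g'U^c$ for some $g'\in H$, and
$\varphi_n(g')\in B\times T$ once $n>c$. For one of the chosen $p$ the
element $h=w_p(n)^{-1}g$ has length at most $n/2+C_0+c$, and this is at
most $n$ for large $n$.
\end{proof}

The next statement is the analogue for \eqref{D} of the passage from the
pointwise to the uniform Gelfand--Raikov--Shilov condition in
\cite{fgl,losert}.

\begin{prop}\label{prop:uniform}
If $\w$ satisfies \eqref{D}, then $\sum_n n^{-2}\log s(n)<\infty$.
\end{prop}

\begin{proof}
Fix $x\in G$, and put $l(k)=\log\w(x^k)$ and $l_x^*(n)=\max_{|k|\leq n}l(k)$.
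Averaging the inequality $l(k)\leq l(j)+l(j+k)$ over $2n\leq j<3n$ yields
\[
l_x^*(n)\leq\frac2n\sum_{j=n}^{4n}l(j).
\]
Hence $\sum n^{-2}l_x^*(n)<\infty$. For a nondecreasing sequence
$a(n)\geq0$, the series $\sum n^{-2}a(n)$ and $\sum2^{-j}a(2^j)$ converge
together. Consequently the numbers $\Phi_j=\sum_{i=1}^m l_{x_i}^*(C2^j)$
satisfy $\sum2^{-j}\Phi_j<\infty$. By Lemma~\ref{lem:words},
\[
\log s(2^{j+1})\leq\log s(2^j)+\Phi_j
\]
for large $j$. So $\log s(2^j)\leq C'+\sum_{i<j}\Phi_i$, and
$\sum_j2^{-j}\log s(2^j)\leq 2C'+\sum_i2^{-i}\Phi_i<\infty$.
\end{proof}

\section{Functional Calculus and the Wiener Property}\label{sec:3}

Let $G$ have polynomial growth and let $\w$ satisfy \eqref{D}. Fix a number
$M>0$ and a compact symmetric neighborhood $U$ of $e$, whose powers have
measure $|U^n|=O(n^\gamma)$. Proposition~\ref{prop:uniform}, applied to the
open subgroup generated by $U$, shows that
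\[
v(t)=(1+|t|)^{\gamma+1}\,s\big(\lceil 6M|t|\rceil\big)
\]
is a weight on $\RR$ that satisfies \eqref{D}. Let $\cF$ be the algebra of
the functions $F(\xi)=\int\phi(t)e^{it\xi}\,dt$ with $\phi\in L^1(\RR,v)$.
By the abelian theorem~\cite{domar}, $\cF$ contains a function that equals
$1$ on a given compact set and vanishes outside a given neighborhood of it.

The following estimate is obtained by Dixmier's method~\cite{dixmier}; for
earlier weighted versions see \cite{fgllm,dlm}.

\begin{lem}\label{lem:calculus}
Let $f=f^*$ and $g$ be continuous functions supported in $U$, with
$\|f\|_\w\leq M$. Then
\begin{equation}\label{eq:growth}
\|e^{itf}*g\|_\w\leq C_g\,\frac{v(t)}{1+|t|},\qquad t\in\RR,
\end{equation}
where $C_g$ does not depend on $f$. If $F\in\cF$ and $F(0)=0$, then the
element $F(f)$ of $C^*(G)$ belongs to $L^1(G,\w)$.
\end{lem}

\begin{proof}
Let $n=\lceil6M|t|\rceil+1$. In the series
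$e^{itf}*g=\sum_k (it)^kf^{*k}*g/k!$ the terms with $k<n$ are supported in
$U^n$. For $k\geq n$ we have $(M|t|)^k/k!\leq(eM|t|/k)^k\leq2^{-k}$. So the
part of $e^{itf}*g$ outside $U^n$ has weighted norm at most $\|g\|_\w$.
Since $e^{itf}$ is unitary on $L^2(G)$, the part inside $U^n$ has weighted
norm at most $s(n)|U^n|^{1/2}\|g\|_2$. This proves \eqref{eq:growth}.

It follows that $e^{itf}-1=i\int_0^te^{iaf}*f\,da$ has weighted norm at
most $C_fv(t)$. Hence $F(f)=\int\phi(t)(e^{itf}-1)\,dt$ converges in
$L^1(G,\w)$.
\end{proof}

We use the calculus in the following form, which goes back to
\cite{blsv,barnes}.

\begin{lem}\label{lem:separate}
For every positive $b\in C^*(G)$ there is an $a\in L^1(G,\w)$ such that,
for all unitary representations $\pi$,
\[
\|\pi(b)\|\leq\tfrac14\ \Rightarrow\ \pi(a)=0,\qquad
\|\pi(b)\|=1\ \Rightarrow\ \pi(a)\neq0 .
\]
In particular, $L^1(G,\w)$ is $*$-regular.
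\end{lem}

\begin{proof}
Choose $f=f^*\in C_c(G)$ with $\|f-b\|_{C^*}<1/4$, and choose $U$ and $M$
to fit $f$. Take $F\in\cF$ with $F=0$ on $[-\frac12,\frac12]$ and $F=1$ on
$[\frac34,\frac54]$. Then $a=F(f)$ has both properties.

If $I$ is a closed ideal of $C^*(G)$ and $\pi(I)\neq0$, apply this to a
positive $b\in I$ with $\|\pi(b)\|=1$. Then $a\in I$ and $\pi(a)\neq0$. So
$I$ and $I\cap L^1(G,\w)$ are annihilated by the same representations.
\end{proof}

For the converse we quote a uniqueness theorem of de
Branges~\cite[Theorem~63]{debranges}. Let $W\geq1$ be a function on $\RR$
such that $\log W$ is uniformly continuous and
$\int(1+t^2)^{-1}\log W(t)\,dt=\infty$. Then the Fourier transform of a
nonzero measure $\mu$ with $\int W\,d|\mu|<\infty$ cannot vanish on an
interval. The logarithm of a weight on $\ZZ$ is Lipschitz, so linear
interpolation gives the following special case.

\begin{lem}\label{lem:qa}
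Let $w$ be a weight on $\ZZ$ with $\sum_{n\geq1}n^{-2}\log w(n)=\infty$. If
the Fourier series of $f\in\ell^1(\ZZ,w)$ vanishes on an arc, then $f=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Polynomial growth and \eqref{D} pass to closed subgroups, so one
implication is Lemma~\ref{lem:separate}. Conversely, suppose that the
series in \eqref{D} diverges at $x$. Then $\w$ is unbounded on the powers
of $x$, so they do not lie in a compact set. By Weil's lemma they form a
closed subgroup $H\cong\ZZ$. By Lemma~\ref{lem:qa}, $\ell^1(H,\w)$ is not
$*$-regular.

Now let $G$ be compactly generated and assume \eqref{D}. Then
$\w(x^n)^{1/n}\to1$ for all $x$, and by \cite{fgl} (see also
\cite{losert}) this implies that $\cA=L^1(G,\w)$ is symmetric. In a
symmetric Banach $*$-algebra every primitive ideal is the kernel of an
irreducible $*$-representation~\cite{leptin}. So if a closed ideal $J$ is
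annihilated by no irreducible unitary representation, then $\cA/J$ is a
radical algebra. We show that $J$ contains every $g\in C_c(G)$.

Choose $U$ to contain the support of $g$, and put $M=\sup_U\w$. Let
$f_\alpha=f_\alpha^*\geq0$ be continuous functions of integral $1$ whose
supports lie in $U$ and shrink to $e$. Choose $F,F_1\in\cF$ that vanish at
$0$ and satisfy $F(1)=1$ and $F_1F=F$. Since
$F_1(f_\alpha)*F(f_\alpha)=F(f_\alpha)$ and $\cA/J$ is radical, we have
$F(f_\alpha)\in J$. Moreover $f_\alpha*g\to g$ in $\cA$, so
$e^{itf_\alpha}*g\to e^{it}g$ uniformly for $t$ in compact sets. Together
with \eqref{eq:growth} this yields
\[
F(f_\alpha)*g=\int\phi(t)\,e^{itf_\alpha}*g\,dt\ \longrightarrow\ F(1)\,g=g .
\]
Thus $g\in J$, and $J=\cA$.
\end{proof}

\section{Ideals and Subgroups of Finite Index}\label{sec:4}

From now on $G$ is discrete, and we write $\cA(L)=\ell^1(L,\w)$ for a
subgroup $L$. If $L$ has finite index and $g_1,\dots,g_n$ represent $G/L$,
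then
\[
\iota:\cA(G)\to M_n(\cA(L)),\qquad
\iota(f)_{ij}=(\delta_{g_i^{-1}}*f*\delta_{g_j})|_L ,
\]
is an injective homomorphism. For a representation $\sigma$ of $L$, the
operator $(\Ind_L^G\sigma)(f)$ is the matrix with entries
$\sigma(\iota(f)_{ij})$. To annihilate an induced representation we must
therefore find an $f$ for which all entries of $\iota(f)$ lie in a given
ideal of $\cA(L)$.

Our tool is a form of the integrality theorem of Par\'e and
Schelter~\cite{ps}, as extended by Lorenz and Passman~\cite{lp}. We include
its short proof. Let $\fp$ be an ideal in a unital ring $R$. Let
$\cD\subseteq M_n(\fp)$ be a set of diagonal matrices such that every
element of $\fp$ occurs in every diagonal position. By a \emph{remainder}
we mean an integer combination of words in a variable $\xi$ and the
elements of $\cD$, where each word contains a letter from $\cD$. An
expression $q(\xi)=\xi^k+r(\xi)$ with $k\geq1$ and a remainder $r$ is called
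\emph{monic}. Products and compositions of monic expressions are monic.

\begin{lem}\label{lem:ps}
For every $X\in M_n(\fp)$ there is a monic $q$ with $q(X)=0$.
\end{lem}

\begin{proof}
For $n=1$ take $q(\xi)=\xi-X$. Let $n>1$, and denote the upper left block
of size $n-1$ by a prime. By induction there is a monic $q_1$ with
$q_1(X')=0$, where each letter $d\in\cD$ is evaluated at $d'$.

Let $\epsilon\in R^n$ be the last unit column, and let $E$ be the additive
group of all columns $r(X)\epsilon$ with $r$ a remainder. Then $E$ is
invariant under $X$ and $\cD$, and it contains $\epsilon\fp$. Let $X_0$ be
$X$ with its last row replaced by zero. Since
$(X-X_0)R^n\subseteq\epsilon\fp$, the matrices $X$ and $X_0$ induce the
same map on $R^n/E$. On columns with last entry zero, $X_0$ and $d$ act as
$X'$ and $d'$. Hence $q_1(X_0)X_0\epsilon=0$, and so
$q_1(X)X\epsilon=r(X)\epsilon$ for some remainder $r$.

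The last column of $Y=q_1(X)X-r(X)$ is therefore zero. Choose a monic $q_2$
with $q_2(Y')=0$. As $Y$ and all $d\in\cD$ are block lower triangular,
$W=q_2(Y)$ vanishes outside its last row. If $d\in\cD$ has $d_{nn}=W_{nn}$,
then $(W-d)W=0$. This is a monic relation for $X$.
\end{proof}

\begin{prop}\label{prop:index}
Let $H\subseteq L\subseteq G$ be subgroups, with $H$ normal and of finite
index in $G$. Let $\rho$ be a unitary representation of $G$, let
$\fp=\{f\in\cA(H):\rho(f)=0\}$, and assume that $\cA(H)/\fp$ is a finite
direct sum of simple algebras. Let $J$ be a two-sided ideal of $\cA(L)$,
not necessarily closed, such that $\rho(J)$ annihilates no nonzero vector.
Then there is an $a\in\cA(G)$ with $\rho(a)=1$ and $\iota(a)\in M_n(J)$.
\end{prop}

\begin{proof}
The ideal $\fp$ is invariant under conjugation by $G$. For
$H\subseteq S\subseteq G$ put
\[
\fp_S=\bigoplus_{g\in H\backslash S}\fp*\delta_g,\qquad \cB_S=\cA(S)/\fp_S .
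\]
Then $\cB_H\subseteq\cB_L\subseteq\cB_G$, and $\rho$ factors through
$\cB_G$. By assumption $\cB_S=\bigoplus\cB_H\delta_g$ is a semisimple
$\cB_H$-bimodule. So every ideal of $\cB_S$ is the range of a
$\cB_H$-bimodule projection $P$. The average of the maps
$b\mapsto\delta_g^{-1}P(\delta_gb\,\delta_h)\delta_h^{-1}$ over
$g,h\in S/H$ is a $\cB_S$-bimodule projection with the same range. Hence
every ideal of $\cB_S$ is generated by a central idempotent.

Write the kernel of $\rho$ in $\cB_G$ as $(1-p)\cB_G$ and the image of $J$
in $\cB_L$ as $p_1\cB_L$, with central idempotents $p\in\cB_G$ and
$p_1\in\cB_L$. The hypothesis on $J$ gives $\rho(p_1)=1$, so $p=p_1p$.
Therefore
\[
\delta_{g_i^{-1}}\,p\,\delta_{g_j}=p_1\,p\,\delta_{g_i^{-1}g_j},
\]
and the restriction of this element to $L$ lies in $p_1\cB_L$. If
$b\in\cA(G)$ is a preimage of $p$, then $\rho(b)=1$ and
\[
\iota(b)\in X+M_n(J)\qquad\text{for some } X\in M_n(\fp_L).
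\]

It remains to remove $X$. Embed $\cA(L)$ in $M_m(\cA(H))$, $m=[L:H]$, in
the same way as above. Then $M_n(\fp_L)$ becomes a subring of
$M_{nm}(\fp)$. For $f\in\fp$ the matrix $\iota(f)$ becomes diagonal, and
its entries are the conjugates of $f$ by fixed elements of $G$. So
Lemma~\ref{lem:ps} applies with $\cD=\iota(\fp)$ and gives a monic $q$ with
$q(X)=0$. Let $a\in\cA(G)$ be obtained from $q$ by substituting $b$ for
$\xi$ and $f$ for each letter $\iota(f)$. Then $\iota(a)\in M_n(J)$. Since
$\rho(\fp)=0$, we also have $\rho(a)=\rho(b)^k=1$.
\end{proof}

\section{Regularity on Finitely Generated Groups}\label{sec:5}

Let $G$, $H$, and $\w$ be as in Theorem~\ref{thm:main}. We write $\prec$
for weak containment. The $*$-regularity of $\cA(G)$ means that
\begin{equation}\label{eq:reg}
\bigcap_{\pi\in\cS}\ker\pi\subseteq\ker\rho
\quad\Longrightarrow\quad \rho\prec\cS
\end{equation}
for every unitary representation $\rho$ and every set $\cS$ of unitary
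representations, the kernels being taken in $\cA(G)$. It suffices to verify
this for irreducible representations.

If $K$ is a normal subgroup of $L$, then $\w_K(xK)=\inf_{c\in K}\w(xc)$ is
a weight on $L/K$, and summation over cosets maps $\cA(L)$ onto
$\ell^1(L/K,\w_K)$.

\begin{prop}\label{prop:nec}
If $\cA(G)$ is $*$-regular, then \eqref{C} holds.
\end{prop}

\begin{proof}
Suppose that the series diverges at $x\in H$, and put $K=[x,H]$. Then $xK$
is central and of infinite order in $H/K$. Let $\lambda$ be the regular
representation of $H/K$, viewed as a representation of $H$. Let
$g_1,\dots,g_n$ represent $G/H$, put $x_j=g_jxg_j^{-1}$, and let $\mu_j$ be
the spectral measure of $\lambda(x_j)$ for the canonical trace. Among any
$n+1$ disjoint closed arcs there is an arc $E$ with $\sum_j\mu_j(E)<1$. Let
$\sigma$ be the subrepresentation of $\lambda$ on the range of the spectral
projection $1_E(\lambda(x))$.

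Let $f\in\cA(H)$ with $\sigma(f)=0$, and let $\bar f$ be its image on
$H/K$. For each $h\in H$ the sequence $k\mapsto\bar f(hx^kK)$ is summable
with the weight $\w_K(x^kK)$. Its Fourier series vanishes on $E$, because
$\lambda(f)1_E(\lambda(x))\delta_e=0$. By Lemma~\ref{lem:qa} we get
$\bar f=0$. Applying this to the entries of $\iota(f)$ for $f\in\cA(G)$, we
see that $\ker\Ind_H^G\sigma\subseteq\ker\Ind_H^G\lambda$.

By \eqref{eq:reg} and restriction to $H$, the representation $\lambda$ is
weakly contained in the sum of the conjugates
$\sigma(g_j^{-1}\cdot\, g_j)$. Let $\psi$ be a continuous function on the
circle with zero set $E$. Each of these conjugates annihilates
$\psi(x_1)\cdots\psi(x_n)\in C^*(H)$, and hence so does $\lambda$. But the
kernel of this product in $\ell^2(H/K)$ has von Neumann dimension at most
$\sum_j\mu_j(E)<1$. This is a contradiction.
\end{proof}

For the converse we first describe the limit of irreducible representations
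along an ultrafilter. Step~2 below is an asymptotic version of the
vanishing theorems for characters of nilpotent groups due to
Howe~\cite{howe} and Carey and Moran~\cite{cm}.

\begin{prop}\label{prop:limit}
Assume \eqref{C}. Let $\cS$ be a set of irreducible unitary representations
of $G$, and let ``almost all'' refer to a fixed ultrafilter on $\cS$. Then
there is a subgroup $H\subseteq L\subseteq G$ with the following properties.

(a) Almost all $\pi$ have the form $\Ind_L^G\pi_1$ with $\pi_1$ irreducible.

(b) Let $J=\{f\in\cA(L):\pi_1(f)=0\text{ for almost all }\pi\}$. Every
unitary representation $\rho_1$ of $L$ that annihilates $J$ is weakly
contained in the set of the $\pi_1$.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to a quotient.}
By Clifford theory $\pi|_H$ is a finite direct sum of conjugates of one
irreducible representation $\sigma_\pi$. Put
\[
K=\{x\in H:\sigma_\pi(x)=1\text{ for almost all }\pi\},
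\]
and let $L\supseteq H$ be the normalizer of $K$ in $G$. If $g\in G$ fixes
the class of $\sigma_\pi$ for almost all $\pi$, then $g\in L$. As $G/H$ is
finite, the stabilizer of $\sigma_\pi$ lies in $L$ for almost all $\pi$.
For these $\pi$ we have $\pi\cong\Ind_L^G\pi_1$, where $\pi_1$ is
irreducible and $\pi_1|_H$ is a sum of $L$-conjugates of $\sigma_\pi$. This
proves (a). Since $K$ is finitely generated, almost all $\pi_1$ factor
through $Q=L/K$. We discard the other $\pi$.

Choose a torsion-free subgroup $H_0$ of finite index in $H/K$ that is
normal in $Q$. Let $Z$ be its center and $\Delta$ its centralizer in $Q$.
Then $\Delta$ is normal in $Q$ and $[\Delta:Z]<\infty$. The nilpotent group
$H/K$ acts on the free abelian group $Z$ by unipotent automorphisms of
finite order, hence trivially. So $Z$ is central in $H/K$, and it acts by a
character in each conjugate of $\sigma_\pi$. Thus at most $[G:H]$
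characters occur in $\pi_1|_Z$. By the definition of $K$, applied to
finitely many conjugates of $z$,
\begin{equation}\label{eq:nofix}
z\in Z,\ z\neq e\quad\Longrightarrow\quad
1\notin\operatorname{sp}\pi_1(z)\ \text{ for almost all }\pi .
\end{equation}

\emph{Step 2. The limit trace.}
Since $Q$ is amenable, the algebra $\pi_1(C^*(Q))$ has a tracial state
$\tau_\pi$. Let $\tau$ be the weak-$*$ limit of the $\tau_\pi$ on $C^*(Q)$
along the ultrafilter. We claim that $\tau(g)=0$ for $g\in Q\setminus\Delta$.
There are two cases.

(i) Suppose that $ygy^{-1}g^{-1}\in Z$ for all $y\in H_0$. Choose $y\in H_0$
with $ygy^{-1}=zg$ and $z\neq e$. Then $y^kgy^{-k}=z^kg$, so
\[
\tau_\pi(g)=\frac1k\sum_{j=1}^{k}\tau_\pi(z^jg).
\]
By \eqref{eq:nofix} the averages of the $\pi_1(z)^j$ tend to $0$ in norm,
for almost all $\pi$. Hence $\tau(g)=0$.

(ii) Otherwise choose $y\in H_0$ with $ygy^{-1}g^{-1}\notin Z$. The group
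$H_0/Z$ is torsion-free nilpotent, so roots in it are unique. Hence
\[
c_k=y^kgy^{-k}g^{-1}\in H_0\setminus Z\qquad\text{for all } k\neq0 .
\]
If $\tau(c_k)=0$ for all $k\neq 0$, then the conjugates $y^kgy^{-k}$ are
orthonormal in $L^2(\tau)$. They all have the inner product $\tau(g)$ with
$1$, so $\tau(g)=0$ by Bessel's inequality.

If $g$ lies in some term of the upper central series of $H_0$, then the
$c_k$ lie in the preceding term. By induction, (i) and (ii) show that
$\tau=0$ on $H_0\setminus Z$. One more application of (i) and (ii) proves
the claim.

Let $\lambda_\tau$ and $\lambda_\Delta$ be the GNS representations of
$\tau$ and of $\tau|_\Delta$. The claim says that
$\lambda_\tau=\Ind_\Delta^Q\lambda_\Delta$. By construction $\lambda_\tau$
is weakly contained in the set of the $\pi_1$.

\emph{Step 3. Functional calculus on $\Delta$.}
The algebra $\pi_1(C^*(\Delta))$ has dimension at most
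$d=[G:H]\,[\Delta:Z]$. Since $\pi_1$ is irreducible, $Q$ permutes its
simple summands transitively. So all its minimal projections have the same
trace, and
\begin{equation}\label{eq:trace}
\|\pi_1(b)\|\leq d\,\tau_\pi(b)\qquad\text{for all positive } b\in C^*(\Delta).
\end{equation}
If $x\in H$ and $xK\in Z$, then $[x,H]\subseteq K$. So \eqref{C} implies
that $\w_K$ satisfies \eqref{D} on $Z$. Every $g\in\Delta$ has a power
$g^m\in Z$, and $\w_K(g^n)\leq C\,\w_K(g^{m\lfloor n/m\rfloor})$. Thus
\eqref{D} holds on all of $\Delta$.

Now let $\rho_1(J)=0$. Since $\delta_x-\delta_e\in J$ for $x\in K$, we may
view $\rho_1$ as a representation of $Q$. Suppose that
$\rho_1|_\Delta\not\prec\lambda_\Delta$. Then there is a positive
$b\in C^*(\Delta)$ with $\tau(b)=0$ and $\|\rho_1(b)\|=1$. By
\eqref{eq:trace}, $\|\pi_1(b)\|\leq1/4$ for almost all $\pi$.
Lemma~\ref{lem:separate} provides an $a\in\ell^1(\Delta,\w_K)$ with
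$\rho_1(a)\neq0$ and $\pi_1(a)=0$ for almost all $\pi$. A preimage of $a$
in $\cA(L)$ lies in $J$, which is a contradiction.

So $\rho_1|_\Delta\prec\lambda_\Delta$. As $Q/\Delta$ is amenable, we
conclude that
\[
\rho_1\prec\Ind_\Delta^Q(\rho_1|_\Delta)\prec\Ind_\Delta^Q\lambda_\Delta
=\lambda_\tau .
\]
This proves (b).
\end{proof}

To apply Proposition~\ref{prop:index} we also need the symmetry of $\cA(H)$.

\begin{lem}\label{lem:grs}
If \eqref{C} holds, then $\cA(H)$ is symmetric.
\end{lem}

\begin{proof}
Use the notation of Section~\ref{sec:2}, with $\varphi$ the homomorphism
from $H$ to its Malcev completion $N$ and $T$ trivial. For $y\in H$ and
$c\in[H,H]$, the sequences $\varphi_m(y^m)$ and $\varphi_m((yc)^m)$ have
the same limit, namely the $V_1$-component of $\varphi(y)$. By
\eqref{eq:qi} the element $(yc)^{-m}y^m$ has length $o(m)$. Hence
$\log\w(y^m)\leq m\log\w(yc)+o(m)$. With $y=x^n$ this gives
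\[
\lim_{k\to\infty}\frac{\log\w(x^k)}{k}
\leq\frac1n\,\inf_{c\in[x,H]}\log\w(x^nc)\qquad\text{for all } n\geq1 .
\]
By \eqref{C} the left-hand side is zero for every $x\in H$. So $\cA(H)$ is
symmetric by \cite{fgl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:nec} we assume \eqref{C} and prove
\eqref{eq:reg} for irreducible $\rho$ and a set $\cS$ of irreducible
representations. Call $\cS'\subseteq\cS$ \emph{small} if some element of
$\cA(G)$ is annihilated by $\cS'$ but not by $\rho$. Since $\rho$ is
irreducible, it is nonzero on the product of two ideals whenever it is
nonzero on both. So finite unions of small sets are small. By hypothesis
$\cS$ is not small. Hence there is an ultrafilter on $\cS$ that contains no
small set. This means that
\begin{equation}\label{eq:ultra}
a\in\cA(G),\ \ \pi(a)=0\text{ for almost all }\pi
\quad\Longrightarrow\quad\rho(a)=0 .
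\end{equation}
Let $L$ and $J$ be given by Proposition~\ref{prop:limit}.

If $G=H$, then $L=G$, and \eqref{eq:ultra} says that $\rho(J)=0$. So
$\rho\prec\cS$, and the theorem is proved for nilpotent groups.

In the general case we therefore know that $\cA(H)$ is $*$-regular. We
claim that the kernel in $\cA(H)$ of an irreducible unitary representation
$\sigma$ is a maximal ideal. By Lemma~\ref{lem:grs} and \cite{leptin}, a
maximal ideal containing it is the kernel of an irreducible unitary
representation $\sigma'$, and $\sigma'\prec\sigma$ by $*$-regularity. All
primitive ideals of the $C^*$-algebra of a finitely generated nilpotent
group are maximal~\cite{mr}. So $\sigma$ and $\sigma'$ have the same
kernel, as claimed.

Since $\rho|_H$ is a finite sum of irreducible representations, its kernel
$\fp$ is a finite intersection of maximal ideals. Thus $\cA(H)/\fp$ is a
finite direct sum of simple algebras. If $\rho(J)$ annihilated no nonzero
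vector, Proposition~\ref{prop:index} would give an $a$ with $\rho(a)=1$ and
$\iota(a)\in M_n(J)$. Then $\pi(a)=0$ for almost all $\pi$, contrary to
\eqref{eq:ultra}.

So $\rho|_L$ has a nonzero subrepresentation $\rho_1$ that annihilates $J$.
By Frobenius reciprocity $\rho$ is contained in $\Ind_L^G\rho_1$. By
Proposition~\ref{prop:limit} the latter is weakly contained in the set of
the $\Ind_L^G\pi_1$, and hence in $\cS$.
\end{proof}

\section{A Weight on the Heisenberg Group}\label{sec:6}

Let $H=\ZZ^3$ with the product
$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab')$, and put $x=(1,0,0)$,
$y=(0,1,0)$, $z=(0,0,1)$. The proof of Lemma~\ref{lem:grs} shows that
$*$-regularity forces $\log\w(x^n)=o(n)$. Nothing more can be said about
the growth of $\w(x^n)$.

\begin{prop}\label{prop:example}
Let $0<\varepsilon_n\leq1$ and $\varepsilon_n\to0$. There is a weight $\w$
on $H$ such that $\ell^1(H,\w)$ is $*$-regular and
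$\log\w(x^n)\geq\varepsilon_nn$ for all $n\geq1$.
\end{prop}

\begin{proof}
Choose integers $0=k_0<k_1<\cdots$ such that, for $j\geq1$, we have
$k_j\geq k_{j-1}^2$, and $k_j>4^{n+1}$ for the finitely many $n$ with
$\varepsilon_n>2^{-j}$. Assign the cost $j+1$ to the elements
\[
s_j=(2^j,0,k_j),\qquad t_j=(0,2^j,0),\qquad j\geq0,
\]
and to their inverses. Let $l(g)$ be the least total cost of a word in
these letters that represents $g$, and put $\w=e^{l}$.

We first verify \eqref{C}. Binary expansion gives $l(y^n)=O(\log^2 n)$.
Since $z^n=xy^nx^{-1}y^{-n}$, also $l(z^n)=O(\log^2n)$, and this settles
the central elements. If $g$ is not central, then $[g,H]$ has finite index
in $\langle z\rangle$. By binary expansion the coset $g^n\langle z\rangle$
contains an element of cost $O(\log^2n)$. Multiplying by a bounded power of
$z$, we find such an element in $g^n[g,H]$. So \eqref{C} holds, and
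$\ell^1(H,\w)$ is $*$-regular by Theorem~\ref{thm:main}.

Now take a word of cost $R=l(x^n)\leq n$ for $x^n$, and let $m_j$ be the
exponent sum of $s_j$ in it. Then $\sum|m_j|\leq R$. The absolute values of
the first coordinates of its letters add up to at most $2^R$, and the same
holds for the second coordinates. Comparing coordinates, we obtain
\[
\sum_jm_j2^j=n,\qquad \Big|\sum_jm_jk_j\Big|\leq4^R .
\]
Let $i$ be the largest index with $m_i\neq0$. If $i\geq1$, then
$k_i\leq R\sqrt{k_i}+4^R$, whence $k_i\leq(R+2^R)^2\leq4^{n+1}$. By the
choice of $k_i$ this implies $\varepsilon_n\leq2^{-i}$, which also holds if
$i=0$. Therefore $n\leq2^iR\leq R/\varepsilon_n$.
\end{proof}

\noindent\textsl{REMARK:}
For $\varepsilon_n=1/\log(n+2)$ the series in \eqref{D} diverges at $x$.
Then $\ell^1(H,\w)$ is symmetric and $*$-regular, while its subalgebra
$\ell^1(\langle x\rangle,\w)$ is quasi-analytic by Lemma~\ref{lem:qa}. In
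particular, the subgroups cannot be omitted from the statement of
Theorem~\ref{thm:suff}.

\end{document}
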